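\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\disc}{\mathrm{disc}^{+}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{{\bf Full Subgraphs of Sparse Graphs}\\Potentials, Prices and the Exponent $4/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study {\em full subgraphs}, a notion due to Erd\H{o}s, \L uczak and Spencer. In a graph of edge density $p$, a subgraph on $m$ vertices is full if its minimum degree is at least $p(m-1)$.

We ask for the largest number $f(n,p)$ such that every $n$-vertex graph of density $p$ has a full subgraph with at least that many vertices. Falgas-Ravry, Markstr\"om and Verstra\"ete determined $f(n,p)$ for $p\le n^{-2/3}$. For larger $p$, bounded away from $1$, they proved a lower bound of order $n^{2/3}$, which is tight for certain $p$ close to $\frac12,\frac23,\frac34,\dots$

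Our main result determines the order of magnitude of $f(n,p)$ for all $p\le n^{-1/4}(\log n)^{-3/8}$:
$$f(n,p)=\Theta\Big(\min\big\{p^{1/2}n,\ (p\log n)^{1/5}n^{4/5}\big\}\Big).$$
We also show that, for a fixed $p\in(0,1)$ not of the form $1-1/r$, $f(n,p)$ lies between $\Omega(n^{8/11})$ and $O(n^{4/5}(\log n)^{1/5})$. Thus $\frac12,\frac23,\frac34,\dots$ are the only fixed densities with exponent $2/3$. Both lower bounds come from a vertex set of minimum potential, on which the absence of large full subgraphs turns into a system of linear inequalities.
\end{abstract}

\section{Introduction}
Many arguments in graph theory start by trading a bound on the average degree for a bound on the minimum degree. One deletes vertices of low degree until none is left and then works in what remains. This process says little about how many vertices survive.

Erd\H{o}s, \L uczak and Spencer~\cite{ELS} proposed a version of the question in which the degree requirement scales with the subgraph. In a graph of density $p$, a random set of $m$ vertices has expected average degree $p(m-1)$. They looked for a large set in which {\em every} vertex reaches this value.

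\paragraph*{Our setting.}
Let $G=(V,E)$ be a graph with $n$ vertices and $p\binom n2$ edges, where $0<p<1$. A set $X\subseteq V$ is {\em full} if every vertex of $X$ has at least $p(|X|-1)$ neighbors in $X$. We denote by $f(G)$ the largest size of a full set. When $p\binom n2$ is an integer, we let
$$f(n,p)=\min\Big\{f(G)\colon |V|=n,\ |E|=p\tbinom n2\Big\}.$$
The case $p=1/2$ was considered in~\cite{ELS}. Falgas-Ravry, Markstr\"om and Verstra\"ete~\cite{FMV} studied general $p=p(n)$. They left the order of magnitude of $f(n,p)$ open, and posed the case of fixed $p$ as their Problem~1.

\paragraph*{Our contribution.}
We determine the order of magnitude of $f(n,p)$, including the logarithmic factor, for all densities up to $n^{-1/4}(\log n)^{-3/8}$. By Theorems~\ref{thm:main} and~\ref{thm:upper},
$$
f(n,p)=\begin{cases}
\Theta\big(p^{1/2}n\big), & \text{if } p\le n^{-2/3}(\log n)^{2/3};\\[2pt]
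\Theta\big((p\log n)^{1/5}n^{4/5}\big), & \text{if } n^{-2/3}(\log n)^{2/3}\le p\le n^{-1/4}(\log n)^{-3/8}.
\end{cases}
$$
In the second range the upper and the lower bound are both new. For example, when $p$ is of order $n^{-1/2}$, the bounds of~\cite{FMV} are $\Omega(n^{2/3})$ and $O(n^{3/4})$, and the answer is $\Theta(n^{7/10}(\log n)^{1/5})$. The proof is self-contained apart from Chernoff's inequality.

The extremal graphs are easy to describe. In the first range they consist of a clique and isolated vertices. In the second range,
\begin{center}
{\em a clique planted in a random graph is extremal up to a constant factor.}
\end{center}

Our method also applies to dense graphs. Call the numbers $1-1/r$, for integer $r\geq 1$, the {\em Tur\'an densities}. At the positive Tur\'an densities $f(n,p)$ is within a logarithmic factor of $n^{2/3}$~\cite{ELS,FMV}. Theorem~\ref{thm:dense} gives $f(n,p)=\Omega(n^{8/11})$ for every other fixed $p$. Hence,
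\begin{center}
{\em for fixed $p\in(0,1)$, we have $f(n,p)=n^{2/3+o(1)}$ if and only if $p$ is a Tur\'an density.}
\end{center}
Above density $n^{-1/4}(\log n)^{-3/8}$ our bounds do not match. In particular, for a fixed non-Tur\'an density we only place the exponent between $8/11$ and $4/5$, so we do not fully solve Problem~1 of~\cite{FMV}.

\paragraph*{Previous work.}
Erd\H{o}s, \L uczak and Spencer~\cite{ELS} proved that $(2n)^{1/2}-2\le f(n,\frac12)\le 4n^{2/3}(\log n)^{1/3}$. Falgas-Ravry et al.~\cite{FMV} showed that $f(n,p)\le p^{1/2}n+1$ for all $p$, that $|f(n,p)-p^{1/2}n|\le1$ for $p\le n^{-2/3}$, and that
\begin{equation}\label{eq:FMV}
f(n,p)\ge \tfrac14(1-p)^{2/3}n^{2/3}-1\qquad\text{for } n^{-2/3}<p<1-n^{-1/7}.
\end{equation}
They also proved that \eqref{eq:FMV} is tight up to a constant factor for $p=\frac r{r+1}+cn^{-2/3}$ with $c\geq1$ fixed. Our construction follows the pattern of these papers, namely a small dense spot inside a host graph whose density is slightly below $p$. The difference is that our host is random rather than close to a Tur\'an graph.

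Full sets are related to the {\em positive discrepancy} $\disc(G)=\max_X\big(e(X)-p\binom{|X|}2\big)$, since $f(G)\ge\sqrt{2\,\disc(G)}$~\cite{FMV}. Lower bounds on $\disc$ go back to Alon~\cite{Alon}. They were extended to denser graphs by R\"aty, Sudakov and Tomon~\cite{RST}, and more recently in~\cite{JTY,XZ,Yip}. Inserted in the inequality above, these bounds do not go beyond $n^{2/3}$. We use the result of Xu and Zhou~\cite{XZ} for Theorem~\ref{thm:dense} only.

Our proofs adapt two known devices. The first is to minimize a potential that counts edges and has a linear correction, and to read off degree conditions from the moves that fail to improve it. This is done for partitions of prescribed sizes in~\cite{FMV} and by Auletta et al.~\cite{ACFGP}. The second is to create positive discrepancy by favoring the vertices with many neighbors in a random sample~\cite{EGPS,Alon}. As in~\cite{RST}, we keep all correlations nonnegative and bound their cost by summing codegrees.

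\paragraph*{Notation.}
Logarithms are natural. We write $e(X)$ for the number of edges inside $X$ and, for disjoint $X$ and $Y$, we write $e(X,Y)$ for the number of edges between them. We set
$$\delta(X)=e(X)-p\binom{|X|}2,\qquad \delta(X,Y)=e(X,Y)-p|X||Y|,\qquad \delta(v,X)=\delta(\{v\},X\setminus\{v\}),$$
where $p$ is always the density of the whole graph $G$. Thus $\delta(V)=0$, $\delta(X)=\frac12\sum_{v\in X}\delta(v,X)$, and $\delta(X\cup Y)=\delta(X)+\delta(Y)+\delta(X,Y)$. A set $X$ is full if and only if $\delta(v,X)\ge0$ for all $v\in X$. For a real function $\varphi$ on vertices, $\varphi(X)=\sum_{v\in X}\varphi(v)$.

\section{Definitions and Technical Overview}
Throughout this section and the next one, $G$ has $n$ vertices and density $p$, and
$$F=f(G),\qquad q=\frac Fn,\qquad h=\frac{F^2}{n}.$$
The ends of an edge form a full set, so $F\geq2$.

\paragraph*{Good pairs.}
The lower bounds rest on the following object.
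\begin{definition}\label{def:good}
A set $W\subseteq V$ and a {\em price} function $\varphi\colon W\to[0,\infty)$ form a {\em good pair} if
\begin{enumerate}
\item $|W|\ge n/4$;
\item $\delta(v,W)\ge -h$ for every $v\in W$;
\item $\delta(Y)\le\varphi(Y)$ for every $Y\subseteq W$;
\item $\varphi(W)\le hF$.
\end{enumerate}
\end{definition}
Let us explain why this is useful. A typical price is $O(F^3/n^2)$, so no subset of $W$ gains much more than $F^3/n^2$ edges per vertex over density $p$. By the second condition, a uniformly random set of $F$ vertices of $W$ loses, on average, at most the same order. On the other hand, we will see that a suitably biased random set of about $F$ vertices gains order $\sqrt{pF\log n}$ edges per vertex, in the range of interest. Comparing the two quantities gives $F^5=\Omega(p\,n^4\log n)$.

We will use the third condition in fractional form. Let $a_{uv}=1$ if $uv\in E$ and $a_{uv}=0$ otherwise. For $y\in\mathbb R^W$ let
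$$Q(y)=\sum_{\{u,v\}\subseteq W}(a_{uv}-p)\,y_uy_v,$$
where the sum is over unordered pairs of distinct vertices.
\begin{lemma}\label{lem:frac}
If $(W,\varphi)$ is a good pair, then $Q(y)\le\sum_{v\in W}\varphi(v)y_v$ for every $y\in[0,1]^W$.
\end{lemma}
\begin{proof}
Put each $v$ in $Y$ independently with probability $y_v$, and take expectations in $\delta(Y)\le\varphi(Y)$.
\end{proof}

\paragraph*{Peaks.}
For $U\subseteq V$, let $M(U)=\max_{X\subseteq U}\delta(X)$. A {\em peak} of $U$ is a subset of $U$, possibly empty, that attains this maximum. The first claim of the next lemma is from~\cite{FMV}.
\begin{lemma}\label{lem:peak}
Let $P$ be a peak of $U$. Then $P$ is full, and hence $|P|\le F$ and $M(U)\le F^2/2$. Moreover, $\delta(Y)\le-\delta(Y,P)$ for every $Y\subseteq U\setminus P$. In particular, $\delta(v,P)\le0$ for every $v\in U\setminus P$.
\end{lemma}
\begin{proof}
For $v\in P$ we have $\delta(v,P)=\delta(P)-\delta(P\setminus\{v\})\ge0$, so $P$ is full. For $Y\subseteq U\setminus P$ we have $\delta(Y)+\delta(Y,P)=\delta(P\cup Y)-\delta(P)\le0$. The last claim is the case $Y=\{v\}$.
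\end{proof}
So every peak defines prices $-\delta(v,P)$ that satisfy the third condition of Definition~\ref{def:good}. The difficulty is to make their sum small.

\paragraph*{Sets of minimum potential yield good pairs.}
We define the {\em potential} of $U\subseteq V$ as
$$\Phi(U)=M(U)-\delta(U)-h|U|.$$
We test a minimizer of $\Phi$ against two moves. Removing one vertex gives the degree condition, and removing a whole peak gives the bound on the prices.
\begin{lemma}\label{lem:potential}
If $F\le n/8$, then $G$ has a good pair.
\end{lemma}
\begin{proof}
Let $U$ minimize $\Phi$ over all subsets of $V$. We have $M(U)\ge\delta(U)$ and, by Lemma~\ref{lem:peak}, $M(V)\le F^2/2=hn/2$. Therefore
$$-h|U|\le\Phi(U)\le\Phi(V)\le -hn/2,$$
and $|U|\ge n/2$.

Let $P$ be a peak of $U$, let $U'=U\setminus P$, and let $P'$ be a peak of $U'$. Set $W=U'\setminus P'$, and $\varphi(v)=-\delta(v,P)$ for $v\in U'$. We show that $W$ and the restriction of $\varphi$ to $W$ form a good pair. First, $|W|\ge n/2-2F\ge n/4$. By Lemma~\ref{lem:peak}, $\varphi$ is nonnegative and
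\begin{equation}\label{eq:cover}
\delta(Y)\le\varphi(Y)\qquad\text{for every } Y\subseteq U'.
\end{equation}
This gives the third condition.

Let $v\in W$. Since $M(U\setminus\{v\})\le M(U)$, the minimality of $U$ gives
$$0\le\Phi(U\setminus\{v\})-\Phi(U)\le\delta(v,U)+h.$$
By Lemma~\ref{lem:peak}, both $\delta(v,P)$ and $\delta(v,P')$ are nonpositive. Hence
$$\delta(v,W)=\delta(v,U)-\delta(v,P)-\delta(v,P')\ge-h.$$

Finally, $\delta(U)=\delta(P)+\delta(U')-\varphi(U')$ and $M(U)=\delta(P)$. It follows that $\Phi(U)=\varphi(U')-\delta(U')-h|U|$, whereas $\Phi(U')=\delta(P')-\delta(U')-h|U'|$. Using minimality again, and then \eqref{eq:cover} with $Y=P'$, we obtain
$$0\le\Phi(U')-\Phi(U)=\delta(P')-\varphi(U')+h|P|\le-\varphi(W)+hF.\qedhere$$
\end{proof}

\section{Main theorem}
We prove the following lower bound.
\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that every $n$-vertex graph $G$ of density $p\in(0,\frac12]$ satisfies
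$$f(G)\ge c\cdot\min\big\{p^{1/2}n,\ (p\log n)^{1/5}n^{4/5},\ p^{-1/3}n^{2/3}\big\}.$$
\end{theorem}
The third term is at least as large as the second exactly when $p\le n^{-1/4}(\log n)^{-3/8}$. In that range Theorem~\ref{thm:main} matches the upper bound of Theorem~\ref{thm:upper}.

The three terms come from three constraints on the strength $t$ of the bias in our random set. Let $\gamma=e^{-31}$. We make no attempt to optimize constants.
\begin{proposition}\label{prop:bias}
Let $n$ be sufficiently large, $p\le1/2$ and $F\le n^{4/5}$. If $t>0$ satisfies
\begin{equation}\label{eq:t}
t\le1,\qquad t^2pF\le\gamma\log n,\qquad tp^2F\le\frac1{100},
\end{equation}
then $tpn^2\le750F^2$.
\end{proposition}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By decreasing $c$, we may assume that $n$ is large. The minimum in the statement is then at most $n^{4/5}$: use its second term if $p\le1/\log n$, and its third term otherwise. So we may also assume that $F\le n^{4/5}$. Apply Proposition~\ref{prop:bias} with the largest $t$ allowed by \eqref{eq:t}. Depending on which of the three constraints is tight, we get
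$$750F^2\ge pn^2,\qquad 750F^{5/2}\ge(\gamma p\log n)^{1/2}n^2,\qquad\text{or}\qquad 75000F^3\ge n^2/p.$$
These are the three claimed bounds.
\end{proof}
We prove Proposition~\ref{prop:bias} in Sections~\ref{sec:prop} and~\ref{sec:bias}. Before that, we show what an unbiased sample already gives.

\subsection{Warm-up: densities far from the Tur\'an densities}
A good pair contains an induced subgraph with very small positive discrepancy, measured with respect to the density of that subgraph.
\begin{lemma}\label{lem:sample}
If $F\le n/8$, then there is a set $S$ of $F$ vertices such that $|\delta(S)|\le10F^4/n^2$ and $\disc(G[S])\le10F^4/n^2$.
\end{lemma}
\begin{proof}
Let $(W,\varphi)$ be a good pair, let $m=|W|$, and let $S$ be a uniformly random $F$-subset of $W$. Set $Z=2\varphi(S)-\delta(S)$. Since $\delta(W)\ge-hm/2$ and $m\geq n/4$,
$$\E Z\le 2hF\cdot\frac Fm+\frac{hm}2\cdot\frac{F^2}{m^2}\le\frac{10F^4}{n^2}.$$
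Fix $S$ for which $Z$ is at most this bound. From $\delta(S)\le\varphi(S)$ we get $|\delta(S)|\le Z$ and $\varphi(S)+\max\{0,-\delta(S)\}\le Z$. The density of $G[S]$ is $p'=p+\delta(S)/\binom F2$. Hence, for every $Y\subseteq S$,
$$e(Y)-p'\binom{|Y|}2=\delta(Y)-\delta(S)\frac{\binom{|Y|}2}{\binom F2}\le\varphi(S)+\max\{0,-\delta(S)\}\le Z.\qedhere$$
\end{proof}

Let $T_r(k)$ be the complete $r$-partite graph on $k$ vertices whose parts are as equal as possible. Xu and Zhou~\cite{XZ} proved the following; see also~\cite{Yip}.
\begin{quote}
For every $\varepsilon>0$ there is $c_\varepsilon>0$ such that, if a $k$-vertex graph needs at least $\varepsilon k^2$ edge changes to become any of $T_1(k),\dots,T_k(k)$, then its positive discrepancy is at least $c_\varepsilon k^{5/4}$.
\end{quote}
\begin{theorem}\label{thm:dense}
For every $\varepsilon>0$ there is $c>0$ such that the following holds. If $G$ has $n$ vertices and its density $p$ satisfies $|p-(1-1/r)|\ge\varepsilon$ for every integer $r\ge1$, then $f(G)\ge cn^{8/11}$.
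\end{theorem}
\begin{proof}
We may assume that $n$ is large in terms of $\varepsilon$ and that $F\le n^{4/5}$. The hypothesis implies $\varepsilon\le p\le1-\varepsilon$, so $F$ is also large, by \eqref{eq:FMV}. Take $S$ from Lemma~\ref{lem:sample}. Then $e(S)$ differs from $pF^2/2$ by at most $F/2+10F^2n^{-2/5}$. For $1\le r\le F$, the number of edges of $T_r(F)$ differs from $(1-1/r)F^2/2$ by at most $r/8\le F/8$. Thus $G[S]$ needs at least $\varepsilon F^2/4$ edge changes to become a Tur\'an graph. It follows that $c_{\varepsilon/4}F^{5/4}\le10F^4/n^2$, that is, $F^{11/4}\ge c_{\varepsilon/4}\,n^2/10$.
\end{proof}

\subsection{Properties of good pairs}\label{sec:prop}
Assume that $F\le n/8$ and fix a good pair $(W,\varphi)$. Set
$$m=|W|,\qquad d=p(m-1),\qquad \Lambda=64hq,$$
and let $\deg(v)$ be the degree of $v$ in $G[W]$. Let $L$ be the set of vertices $v\in W$ with $\deg(v)\le2d$ and $\varphi(v)\le\Lambda$. Let $H$ be the graph on $W$ whose edges are the edges of $G$ inside $L$. It has maximum degree at most $2d$. We write $N_H(v)$ for the neighborhood of $v$ in $H$, and $c(u,v)=|N_H(u)\cap N_H(v)|$.

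We first show that $H$ has many edges.
\begin{lemma}\label{lem:edges}
If $h\le d/36$, then $H$ has at least $dm/4$ edges.
\end{lemma}
\begin{proof}
By the second condition of Definition~\ref{def:good}, the numbers $\deg(v)-d+h$ are nonnegative. In particular $e(W)\ge(d-h)m/2$. Their sum is
$$2\delta(W)+hm\le2hF+hm\le2hm,$$
where we used $F\le n/8\le m/2$. A vertex with $\deg(v)>2d$ contributes at least $\deg(v)/2$ to this sum. So at most $4hm$ edges of $G[W]$ meet such vertices.

At most $hF/\Lambda=n/64\le m/16$ vertices have price above $\Lambda$. Those among them with degree at most $2d$ meet at most $dm/8$ edges. Therefore the number of edges of $H$ is at least
$$\frac{(d-h)m}2-4hm-\frac{dm}8=\frac{3dm}8-\frac{9hm}2\ge\frac{dm}4.\qedhere$$
\end{proof}

Pairs with a large common neighborhood will be strongly correlated in our random set, and this has a cost. The prices show that there are few such pairs.
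\begin{lemma}\label{lem:codeg}
Let $s>0$ satisfy $16psd\le1$ and $32s^2d\Lambda\le1$. Then, for every $u\in W$, at most $32sd\Lambda$ vertices $v\neq u$ have $c(u,v)>1/s$.
\end{lemma}
\begin{proof}
Let $X$ be the set of these vertices and let $N=N_H(u)$. We may assume that $X\ne\emptyset$. Then $X,N\subseteq L$ and $1/s<|N|\le2d$. Let $z=\min\{|X|,|N|\}$ and
$$y=\frac z2\left(\frac{\mathbf 1_X}{|X|}+\frac{\mathbf 1_N}{|N|}\right)\in[0,1]^W.$$
The entries of $y$ sum to $z$.

There are at least $|X|/s$ ordered pairs $(v,w)\in X\times N$ with $vw\in E$. Each of them has $y_vy_w\ge z^2/(4|X||N|)$, and each edge gives rise to at most two of them. Hence
$$Q(y)\ge\frac{z^2}{8s|N|}-\frac{pz^2}2\ge\frac{z^2}{16sd}-\frac{z^2}{32sd}=\frac{z^2}{32sd}.$$
By Lemma~\ref{lem:frac}, $Q(y)\le\Lambda z$. Thus $z\le32sd\Lambda\le1/s<|N|$, and so $|X|=z\le32sd\Lambda$.
\end{proof}

\subsection{The biased sample}\label{sec:bias}
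We now prove Proposition~\ref{prop:bias}. Since $n$ is large and $F\le n^{4/5}$, we have $q\le n^{-1/5}\le1/8$. So a good pair exists, and we use the notation of Section~\ref{sec:prop}. As $pn/5\le d\le pn$, it is enough to prove that
\begin{equation}\label{eq:goal}
td\le150h.
\end{equation}
If $h>d/36$, this follows from $t\le1$. We therefore assume that $h\le d/36$.

Set $s=t^2q(1-q)$. From $qd\le pF$ and \eqref{eq:t} we obtain
\begin{equation}\label{eq:s}
sd\le t^2qd\le\gamma\log n\qquad\text{and}\qquad psd\le t^2p^2F\le\frac t{100}.
\end{equation}
Moreover $\Lambda\le2dq$, so $32s^2d\Lambda\le64(sd)^2q\le1$ for large $n$. Thus Lemmas~\ref{lem:edges} and~\ref{lem:codeg} both apply.

\paragraph*{The random vector.}
Let $\xi_v$, for $v\in W$, be independent variables that equal $1$ with probability $q$ and $0$ otherwise. Define
$$\pi_v=q\prod_{w\in N_H(v)}\big(1+t(\xi_w-q)\big),\qquad y_v=\frac{\xi_v+\pi_v}2.$$
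Each factor of the product is positive, has mean $1$ and has second moment $1+s$. In particular $\E y_v=q$. For distinct $u,v\in W$, independence gives
$$\E\,\xi_u\xi_v=q^2,\qquad \E\,\xi_u\pi_v=q^2\big(1+t(1-q)\mathbf 1_{uv\in H}\big),\qquad \E\,\pi_u\pi_v=q^2(1+s)^{c(u,v)}.$$
Let $R=\sum_{\{u,v\}\subseteq W}\big((1+s)^{c(u,v)}-1\big)$. The terms of $R$ are nonnegative, and $a_{uv}-p\ge-p$. Writing $e(H)$ for the number of edges of $H$, we get
$$\E\,Q(y)\ge q^2\delta(W)+\frac{q^2}4\Big(2t(1-q)(1-p)\,e(H)-pR\Big).$$
Now $\delta(W)\ge-hm/2$. Also, by Lemma~\ref{lem:edges}, $2(1-q)(1-p)e(H)\ge\frac7{32}dm\ge\frac15dm$. Therefore
\begin{equation}\label{eq:EQ}
\E\,Q(y)\ge q^2\left(\frac{tdm}{20}-\frac{hm}2-\frac{pR}4\right).
\end{equation}

\paragraph*{The cost of correlations.}
Consider first the pairs with $c(u,v)\le1/s$. For each of them,
$$(1+s)^{c(u,v)}-1\le e^{s\,c(u,v)}-1\le2s\,c(u,v).$$
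Since $H$ has maximum degree at most $2d$, we have $\sum_{\{u,v\}}c(u,v)=\sum_{w\in W}\binom{|N_H(w)|}{2}\le2md^2$. By \eqref{eq:s}, these pairs contribute at most $4psd^2m\le tdm/25$ to $pR$.

By Lemma~\ref{lem:codeg} and \eqref{eq:s}, the number of remaining pairs is at most $16sd\Lambda m\le1024\gamma(\log n)\,q\,hm$. Each of them contributes at most $e^{2sd}\le n^{2\gamma}$ to $R$. As $q\le n^{-1/5}$ and $n$ is large, together they contribute at most $hm$.

Hence $pR\le tdm/25+hm$, and \eqref{eq:EQ} becomes
\begin{equation}\label{eq:EQ2}
\E\,Q(y)\ge q^2m\left(\frac{td}{25}-\frac{3h}4\right).
\end{equation}

\paragraph*{Truncation.}
The vector $y$ is nonnegative, but some entries may exceed $1$. Let $y'_v=\min\{y_v,1\}$. If $y_uy_v\ne y'_uy'_v$, then $\max\{\pi_u,\pi_v\}>1$, and both $y_u$ and $y_v$ are at most this maximum. So, in all cases,
$$0\le y_uy_v-y'_uy'_v\le\pi_u^{30}+\pi_v^{30}.$$
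Since $t\le1$, we have
$$\E\big(1+t(\xi_w-q)\big)^{30}\le\E\, e^{30t(\xi_w-q)}\le\exp\big(q(e^{30t}-1-30t)\big)\le\exp\big(e^{30}t^2q\big).$$
By \eqref{eq:s} and the choice of $\gamma$, it follows that $\E\,\pi_v^{30}\le q^{30}\exp(2e^{30}t^2qd)\le q^{30}n$. The coefficients of $Q$ have absolute value at most $1$, so
\begin{equation}\label{eq:trunc}
\E\,Q(y)-\E\,Q(y')\le m^2q^{30}n\le q^2m\cdot n^2q^{28}\le q^2mh.
\end{equation}
In the last step we used $n^2q^{28}\le n^{-18/5}\le1/n\le h$.

\paragraph*{Comparing with the prices.}
We apply Lemma~\ref{lem:frac} to $y'$ and take expectations. Since $\E y'_v\le q$,
$$\E\,Q(y')\le q\,\varphi(W)\le qhF=q^2hn\le4q^2mh.$$
Combining this with \eqref{eq:EQ2} and \eqref{eq:trunc}, we obtain $td/25\le(3/4+1+4)h\le6h$. This is \eqref{eq:goal}, and Proposition~\ref{prop:bias} is proved.\qed

\section{Upper Bound}
It remains to construct graphs without large full sets. The first bound below is from~\cite{FMV}. We include its short proof because we use it for the second.
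\begin{theorem}\label{thm:upper}
Let $0<p<1$ and let $p\binom n2$ be a positive integer. Then
$$f(n,p)\le\min\left\{3p^{1/2}n,\ \frac{7000}{(1-p)^2}(p\log n)^{1/5}n^{4/5}\right\}.$$
\end{theorem}
\begin{proof}
Let $k_0$ be the least integer with $\binom{k_0}2\ge p\binom n2$. Since $pn^2\ge2$, we have $k_0\le p^{1/2}n+2\le3p^{1/2}n$. Place all $p\binom n2$ edges inside a set of $k_0$ vertices. A full set with at least two vertices contains no isolated vertex, so $f(n,p)\le k_0$.

Now let $\kappa=(p\log n)^{1/5}n^{4/5}$ and $k=\lceil\kappa\rceil$. We have $\kappa>1$, and thus $2\le k\le2\kappa$. If $k\ge k_0$ we are done, so assume that $k<k_0$. The graph $G$ has the following edges.
\begin{itemize}
\item All pairs inside a fixed set $K$ of $k$ vertices.
\item A uniformly random set of $p\binom n2-\binom k2$ of the remaining pairs.
\end{itemize}
The density of $G$ is exactly $p$. A pair that is not contained in $K$ is an edge with probability
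$$p'=p-(1-p)\frac{\binom k2}{\binom n2-\binom k2}\le p-\eta,\qquad\text{where }\ \eta=\frac{(1-p)k^2}{2n^2}.$$
In particular, $\eta\le p$.

Fix a set $X$ of size $x\ge x_0$, where $x_0=3456k/(1-p)^2$. Let $Y=X\setminus K$, so that $|Y|\ge x/2$. The sum of the degrees of the vertices of $Y$ in $G[X]$ is $2e(Y)+e(Y,X\cap K)$, and its expectation is $p'|Y|(x-1)$. If $X$ is full, this sum is at least $p|Y|(x-1)$, so it exceeds its expectation by at least $\eta x^2/4$. In that case one of $e(Y)$ and $e(Y,X\cap K)$ exceeds its own expectation by at least $\sigma=\eta x^2/12$.

Each of these two variables is hypergeometric, with some mean $\mu\le px^2/2$. By Chernoff's inequality for hypergeometric variables~\cite[Theorem 2.10]{JLR}, each of the two events has probability at most
$$\exp\left(-\frac{\sigma^2}{2(\mu+\sigma/3)}\right)\le\exp\left(-\frac{\eta^2x^2}{288p}\right)\le n^{-3x}.$$
Here we used $\mu+\sigma/3\le px^2$ and $\eta^2x\ge864k^5/n^4\ge864\,p\log n$.

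There are at most $n^x$ sets of size $x$. So the probability that some set of size at least $x_0$ is full is at most $\sum_{x\ge2}2n^{-2x}<1$. Hence some choice of $G$ satisfies $f(G)<x_0\le7000\kappa/(1-p)^2$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon. On the edge-expansion of graphs. {\em Combin. Probab. Comput.} 6 (1997), 145--152.

\bibitem{ACFGP} V. Auletta, I. Caragiannis, D. Ferraioli, C. Galdi, and G. Persiano. Discrete preference games in heterogeneous social networks: subverted majorities and the swing player. arXiv preprint, 2016.

\bibitem{EGPS} P. Erd\H{o}s, M. Goldberg, J. Pach, and J. Spencer. Cutting a graph into two dissimilar halves. {\em J. Graph Theory} 12 (1988), 121--131.

\bibitem{ELS} P. Erd\H{o}s, T. \L uczak, and J. Spencer. Subgraphs of large minimal degree. In {\em Random Graphs, Vol.~2 (Pozna\'n, 1989)}, Wiley, 1992, 59--66.

\bibitem{FMV} V. Falgas-Ravry, K. Markstr\"om, and J. Verstra\"ete. Full subgraphs. {\em J. Graph Theory} 88 (2018), 411--427. arXiv:1505.03072.

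\bibitem{JLR} S. Janson, T. \L uczak, and A. Ruci\'nski. {\em Random Graphs}. Wiley, 2000.

\bibitem{JTY} O. Janzer, I. Tomon, and F. Yip. Tight bounds for positive discrepancy via eigenvalues. arXiv:2609.37961, 2026.

\bibitem{RST} E. R\"aty, B. Sudakov, and I. Tomon. Positive discrepancy, MaxCut, and eigenvalues of graphs. arXiv:2311.02070, 2023.

\bibitem{XZ} L. Xu and B. Zhou. Positive discrepancy of graphs far from Tur\'an graphs. arXiv:2610.02681, 2026.

\bibitem{Yip} F. Yip. Lower bounds for the magnitude of the minimum eigenvalue of graphs with applications to MaxCut and Chowla's cosine problem. arXiv:2610.01657, 2026.
\end{thebibliography}

\end{document}
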